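\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Vertices of rectangles inscribed in plane continua]
{All but countably many non-cut points of a plane continuum are vertices of inscribed rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F15; Secondary 55M20, 55M25}
\keywords{square peg problem, inscribed rectangle, plane continua, cut point, pseudo-circle, Borsuk--Ulam theorem}

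\begin{abstract}
Morales-Fuentes and Villanueva-Segovia showed that every plane separating continuum has an inscribed rectangle. We show that one vertex can almost always be prescribed, and that separation is unnecessary: in any plane continuum, all but countably many non-cut points are vertices of inscribed rectangles. There are only finitely many exceptions if the continuum contains no arc, or if it is locally connected and has no cut points.
\end{abstract}

\maketitle

\section{Introduction}

A rectangle is \emph{inscribed} in a subset of the plane if its four vertices belong to that subset. Toeplitz's square peg problem asks for a square inscribed in an arbitrary Jordan curve, and it is unsolved. If the proportions are left free there is always a solution: Vaughan proved that every Jordan curve has an inscribed rectangle (see~\cite{Meyerson}). His theorem has been refined in three directions.

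The first concerns the proportions of the rectangle. All of them occur in smooth Jordan curves, by Greene and Lobb~\cite{GL21}, and in rectifiable ones, by Asano and Ike~\cite{AI}. In an arbitrary Jordan curve a set of proportions of positive measure occurs~\cite{GL26}.

The second concerns the position of the vertices. Aslam, Chen, Frick, Saloff-Coste, Setiabrata and Thomas~\cite{ACFSST} showed that the vertices of inscribed rectangles are dense in every Jordan curve. Schwartz~\cite[Corollary~1.2]{Schwartz} showed that at most four points of the curve fail to be vertices. A non-circular ellipse has exactly four such points.

The third replaces the curve by a continuum. Morales-Fuentes and Villanueva-Segovia treated locally connected continua in~\cite{MV21}. In~\cite{MV26} they used shape theory and Steenrod homology to find an inscribed rectangle in every continuum that separates the plane. This includes spaces with no Jordan curve in them, such as the pseudo-circle. Their proof gives one rectangle and does not locate it, and they ask whether there can be only finitely or countably many.

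We combine the second direction with the third. Some points must be left out, even for separating continua. In the union of the unit circle and the segment $[1,3]$, no point of $(\sqrt2,3]$ is a vertex of an inscribed rectangle, since the set spans no right angle there. All but one of these are cut points. Up to a countable set, cut points are the only obstruction.

\begin{thmI}[Main result]
Let $X\subset\R^2$ be a continuum. Then all but countably many non-cut points of $X$ are vertices of rectangles inscribed in $X$. The number of exceptions is finite in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ contains no arc;
\item[(b)] $X$ is locally connected and has no cut points.
\end{enumerate}
\end{thmI}

Every plane separating continuum contains a separating subcontinuum without cut points. So Theorem~I contains the main theorem of~\cite{MV26}, and it replaces the single rectangle by a rectangle at all but countably many points of that subcontinuum (Corollary~\ref{cor:sep}). For example, in every embedding of the pseudo-circle or of the pseudo-arc, all but finitely many points are vertices.

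One ingredient is the following sharp statement. When the $X_i$ are consecutive arcs of a Jordan curve, it gives Schwartz's bound of four.

\begin{thmII}
Let $X_i\subset\R^2$, $i\in\Z/5$, be continua with $X_i\cap X_{i+2}=\emptyset$, and let $p_i\in X_{i-1}\cap X_i$ for every $i$. Then some $p_i$ is a vertex of a rectangle inscribed in $\bigcup_iX_i$.
\end{thmII}

The paper is organized as follows. In Section~\ref{sec:prel} we introduce \emph{folds}, which are pieces of $X$ along which the distance from a given point $o$ turns back. A fold forces each non-vertex near $o$ to divide a neighborhood of $o$ in $X$ into two sides. In Section~\ref{sec:main} we prove Theorem~II with the Borsuk--Ulam theorem. We then show that five non-cut points which divide the boundary of the neighborhood in the same way are placed as in Theorem~II. The boundary can be divided in only countably many ways, and Theorem~I follows. Section~\ref{sec:concl} contains consequences and questions. In particular, we do not know whether the number of exceptions is finite for every plane continuum.

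\section{Preliminaries}\label{sec:prel}

We first fix notation. We then show how a fold produces rectangles, and that almost every non-cut point sees a fold.

\subsection{Exceptional points of plane continua}

We identify $\R^2$ with $\C$. A \emph{continuum} is a compact connected nonempty metric space, and $p$ is a \emph{cut point} of a continuum $X$ if $X\setminus\{p\}$ is disconnected. The empty set counts as connected. Rectangles have four distinct vertices, and circles are round. From now on $X$ is a continuum in $\C$ with more than one point.

\begin{definition}
A point of $X$ is \emph{exceptional} if it is neither a cut point of $X$ nor a vertex of a rectangle inscribed in $X$. The set of exceptional points is denoted by $E(X)$.
\end{definition}

We use the following standard facts; see~\cite[Chapter~V]{Nadler} for the first two.
\begin{enumerate}
\item[(F1)] Let $A,A'$ be closed subsets of a compact metric space $Y$. If no component of $Y$ meets both, then $Y$ is the union of two disjoint closed sets containing $A$ and $A'$ respectively. In particular, each component of $Y$ is the intersection of a decreasing sequence of clopen sets.
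\item[(F2)] Each point of $X$ lies in arbitrarily small nondegenerate subcontinua.
\item[(F3)] A compact metric space has only countably many clopen subsets, since each is a finite union of members of a countable base.
\item[(F4)] Two points of a continuum in $\C$ can be joined by a path in any neighborhood of that continuum.
\end{enumerate}

Put $F(z)=(z,|z|^2)\in\R^3$. By the parallelogram law, the equation
\begin{equation}\label{eq:rect}
F(a)+F(c)=F(b)+F(d)
\end{equation}
says that the segments $ac$ and $bd$ have the same midpoint and the same length. So it holds exactly when $\{a,c\}=\{b,d\}$ or $abcd$ is a rectangle. In both cases $|a-b|=|c-d|$ and $|a-d|=|b-c|$.

\subsection{Folds}

\begin{definition}
Let $o\in X$. A \emph{fold seen from $o$} is a continuum $L\subset\C$ such that $K=o+\exp(L)$ is contained in $X$ and some vertical line meets $L$ in a disconnected set. We call $K$ the \emph{trace} of the fold. A pair $(z,w)$ of distinct points of $\C$ is \emph{completed by $K$} if there are $a,b\in K$ such that $z,w,b,a$ are consecutive vertices of a rectangle.
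\end{definition}

Vertical lines correspond to circles about $o$. For example, an arc in $X$ that has both endpoints on a circle about $o$, and otherwise lies outside that circle, is the trace of a fold.

The next lemma is a relative of Hopf's theorem on the chords of plane continua~\cite{Hopf37}. The triangle of secants in its proof is the one he used for the theorem of turning tangents~\cite{Hopf35}.

\begin{lemma}\label{lem:loop}
Let $K$ be the trace of a fold seen from $o$. There is a closed disc $B$ centered at $o$ and disjoint from $K$ with the following property. If $(z_s,w_s)$, $s\in\Sph^1$, is a loop of pairs of distinct points of $B$, and $w_s-z_s$ has nonzero winding number about $0$, then some $(z_s,w_s)$ is completed by $K$.
\end{lemma}

\begin{proof}
Assume $o=0$ and let $L$ be the fold.

\emph{Step 1: a convex gap in $L$.} Some point $c\notin L$ has points of $L$ vertically above and below it. Let $I$ be a closed horizontal segment centered at $c$ and disjoint from $L$. For $h\in\R$ let $T_h$ be the convex hull of $I\cup\{c+ih\}$. Let $h_+$ be the least positive $h$, and $h_-$ the greatest negative $h$, for which $T_h$ meets $L$. The interior $\Omega$ of the kite $T_{h_-}\cup T_{h_+}$ is convex, contains $c$ and misses $L$. Choose $\xi\in L\cap T_{h_-}$ and $\omega\in L\cap T_{h_+}$, and put
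\[
\mathcal T=\{\tau\in\C:\ \xi+\tau\in\Omega\text{ and }\omega-\tau\in\Omega\}.
\]
The point $\xi$ is on the lower boundary of the kite, $\omega$ is on the upper boundary, and neither is an endpoint of $I$. Hence $\mathcal T$ contains every sufficiently small $\tau\ne0$ whose argument is sufficiently close to $\pi/2$. The set $\mathcal T$ is convex and does not contain $0$. It is invariant under $\tau\mapsto\omega-\xi-\tau$, so it contains $\tau_0=(\omega-\xi)/2$.

\emph{Step 2: the disc.} Let $N$ be a compact neighborhood of $L$, and let $B$ be a small closed disc about $0$ disjoint from $\exp(N)$. For $\zeta\in N$ and distinct $z,w\in B$ put
\[
u(z,w,\zeta)=\frac{w-z}{i(e^\zeta-z)},\qquad
\tau(z,w,\zeta)=\Log\bigl(1+(w-z)e^{-\zeta}\bigr),
\]
where $\Log$ is the principal logarithm. We write $u>0$ to mean that $u$ is a positive real number. Since $(w-z)e^{-\zeta}=iu\,(1-ze^{-\zeta})$, we can take $B$ so small that
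\begin{equation}\label{eq:adm}
u(z,w,\zeta)>0\quad\Longrightarrow\quad\tau(z,w,\zeta)\in\mathcal T.
\end{equation}
Let $(z_s,w_s)$ be a loop as in the statement, with winding number $k\neq0$. It suffices to find $s\in\Sph^1$ and $\zeta,\zeta'\in L$ such that
\begin{equation}\label{eq:goal}
u(z_s,w_s,\zeta)>0\quad\text{and}\quad\zeta'-\zeta=\tau(z_s,w_s,\zeta).
\end{equation}
Indeed, $a=e^\zeta$ and $b=e^{\zeta'}$ then satisfy $b-a=w_s-z_s$, and this vector is perpendicular to $a-z_s\ne0$.

\emph{Step 3: solutions on a path.} Let $\gamma:[0,1]\to N\setminus\Omega$ be a path from $\xi$ to $\omega$. We solve~\eqref{eq:goal} with $\zeta,\zeta'$ on $\gamma$. Let $\Delta=\{(t,t'):0\le t\le t'\le1\}$ and define
\[
\Psi:\Sph^1\times\Delta\to\Sph^1\times\C,\qquad
\Psi(s,t,t')=\Bigl(\frac{u}{|u|},\ \gamma(t')-\gamma(t)-\tau\Bigr),
\]
where $u$ and $\tau$ are evaluated at $(z_s,w_s,\gamma(t))$. We must show that $\Psi$ takes the value $(1,0)$.

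On $\partial\Delta$ we have $\gamma(t')-\gamma(t)\notin\mathcal T$. For $t=t'$ this holds because $0\notin\mathcal T$, and for $t=0$ or $t'=1$ because $\gamma$ misses $\Omega$. By~\eqref{eq:adm}, $\Psi$ omits $(1,0)$ on $\Sph^1\times\partial\Delta$, so its Brouwer degree over $(1,0)$ is defined. As $\mathcal T$ is convex, the same is true throughout the linear homotopy that replaces $\tau$ by $\tau_0$. After this homotopy the second coordinate is
\[
g(t,t')=\gamma(t')-\gamma(t)-\tau_0,
\]
which has no zero on $\partial\Delta$. We may therefore deform the first coordinate freely. It has degree $k$ in the variable $s$, because $e^{\gamma(t)}\notin B$, so it is homotopic to $s^k$. Thus the degree of $\Psi$ is, up to sign, $k$ times the winding number of $g$ along $\partial\Delta$.

Let $m=(\xi+\omega)/2$ and traverse $\partial\Delta$ in the order $(0,0)$, $(0,1)$, $(1,1)$. On the three sides $g$ equals $\gamma(t')-m$, then $m-\gamma(t)$, then the constant $-\tau_0$. On each of the first two sides $\arg g$ changes by the total variation of a continuous branch of $\arg(\gamma-m)$, counted with sign. This is an odd multiple of $\pi$, since $\omega-m=-(\xi-m)$. So the winding number is odd and the degree of $\Psi$ is nonzero.

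\emph{Step 4: passing to $L$.} By (F4) there are paths from $\xi$ to $\omega$ in arbitrarily small neighborhoods of $L$. The radial retraction of $\C\setminus\{c\}$ onto $\C\setminus\Omega$ is continuous and fixes $L$, so these paths can be taken to miss $\Omega$. Apply Step~3 to a sequence of them. A convergent subsequence of the solutions gives~\eqref{eq:goal} with $\zeta,\zeta'\in L$; the limit of $u$ is positive because $u$ never vanishes.
\end{proof}

\begin{lemma}\label{lem:side}
Let $K$ and $B$ be as in Lemma~\ref{lem:loop}, and let $D$ be the set of pairs of distinct points of $B$ that are not completed by $K$. Then $D$ is symmetric and open in $B\times B$, and there is a locally constant function $\sigma:D\to\{-1,1\}$ with $\sigma(w,z)=-\sigma(z,w)$.
\end{lemma}

\begin{proof}
Symmetry is clear, and $D$ is open because $K$ is compact and disjoint from $B$. So the components of $D$ are open and path connected. Suppose that a path in $D$ joins $(z,w)$ to $(w,z)$. Along it, the argument of the difference of the two coordinates changes by an odd multiple of $\pi$. Follow it by the same path with the coordinates exchanged. The result is a loop in $D$ with odd winding number, contrary to Lemma~\ref{lem:loop}. Hence exchanging the coordinates matches the components of $D$ in pairs. Let $\sigma$ be $1$ on one member of each pair and $-1$ on the other.
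\end{proof}

We call $\sigma$ a \emph{side function} on $B$; it restricts to one on any smaller disc about $o$. If $p\in E(X)\cap B$, then no pair $(p,x)$ with $x\in X$ is completed by $K$. Therefore
\begin{equation}\label{eq:side}
\sigma(p,\cdot)\text{ is defined and locally constant on }(X\cap B)\setminus\{p\}.
\end{equation}

\subsection{Existence of folds}

\begin{lemma}\label{lem:circles}
Suppose that $X$ contains no circle, and let $o$ be a non-cut point of $X$ from which no fold is seen. Then every circle about $o$ meets $X$ in a connected set.
\end{lemma}

\begin{proof}
Assume $o=0$. For $r>0$ let $S_r=\{z:|z|=r\}$ and $X^r=\{x\in X:|x|\ge r\}$. We claim that each component of $X^r$ meets $S_\rho$ and $X^\rho$ in connected sets, for every $\rho\ge r$.

The set $\widetilde X=\exp^{-1}(X^r)$ is closed, invariant under translation by $2\pi i$, and has bounded real part. Every continuum $L\subset\widetilde X$ meets all vertical lines in connected sets. That is, $\operatorname{Re}|_L$ is a monotone map, so $L$ also meets closed vertical strips and half-planes in connected sets. Since $X$ contains no circle, every vertical line has a point outside $\widetilde X$. By compactness, $\widetilde X$ is covered by finitely many closed vertical strips, say $n$, each crossed by a horizontal segment that misses $\widetilde X$. The part of $L$ in such a strip lies between two consecutive translates of the segment. Hence the interval $\operatorname{Im}(L)$ has length at most $2\pi n$.

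Given $\zeta\in\widetilde X$, let $L$ be its component in the compact set
\[
Q=\{\zeta'\in\widetilde X:|\operatorname{Im}(\zeta'-\zeta)|\le2\pi n+1\}.
\]
It misses the two horizontal lines that bound $Q$. By (F1), $L$ is the intersection of a decreasing sequence of compact sets that are open in $\widetilde X$. Their images under $\exp$ are clopen in $X^r$ and have intersection $\exp(L)$. So $\exp(L)$ is the component of $e^\zeta$ in $X^r$, and the claim follows.

Now suppose that $X\cap S_r$ is partitioned into two nonempty closed sets. By the claim and (F1), this partition extends to a partition of $X^r$ into two closed sets. For the same reason it extends successively to $X^{r/2}$, $X^{r/3}$, and so on. Taking unions, we partition $X\setminus\{0\}$ into two nonempty open sets. This is impossible because $0$ is not a cut point.
\end{proof}

\begin{lemma}\label{lem:exist}
A fold is seen from all but at most three non-cut points of $X$.
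\end{lemma}

\begin{proof}
Suppose that $X$ contains a circle $C$ and that $o$ is not its center. A short arc of $C$, symmetric about the point of $C$ farthest from $o$, is the trace of a fold seen from $o$. So we may assume that $X$ contains no circle.

Let $G$ be the set of non-cut points from which no fold is seen, and let $o,q\in G$ be distinct. By Lemma~\ref{lem:circles}, the circle about $o$ through $q$ meets $X$ in a nondegenerate arc or in $q$ alone. In the second case $X$ has no point outside that circle, since $q$ is not a cut point. Then $q$ is the unique point of $X$ farthest from $o$.

Suppose that $G$ has four points. By the pigeonhole principle one of them, $q$, is the unique farthest point from at most one of the other three. So $q$ lies on two nondegenerate circular arcs in $X$ with different centers. Every sufficiently small circle about $q$ then contains two points of $X$. By Lemma~\ref{lem:circles} applied at $q$, it contains a nondegenerate arc of $X$. Thus an interval of radii is covered by the countably many closed sets
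\[
\{r:\ q+re^{i\phi}\in X\text{ for all }\phi\in J\},
\]
where $J$ ranges over the nondegenerate intervals with rational endpoints. By Baire's theorem one of these sets contains an interval. Then $X$ has nonempty interior and contains a circle, a contradiction.
\end{proof}

\section{Main Results}\label{sec:main}

This section has four parts. The first proves Theorem~II and does not use folds. The second connects side functions with Theorem~II. The last two prove the countability and the finiteness statements of Theorem~I.

\subsection{Circular chains of five continua}

We encode subdivisions of a loop by points of a sphere, as in the Hobby--Rice theorem~\cite{HR}. This device was applied to inscribed rectangles, with the same function $F$, in~\cite{ACFSST}. That four vertices cannot occupy five arcs is also the reason behind the bound in~\cite{Schwartz}.

\begin{proof}[Proof of Theorem II]
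Let $X=\bigcup_iX_i$ and suppose that no $p_i$ is a vertex of a rectangle inscribed in $X$. Let $3\eta>0$ be the least of the distances between $X_i$ and $X_{i+2}$. By compactness there is $\delta\in(0,\eta)$ with the following property:
\begin{itemize}
\item[$(*)$] if $a,b,c,d$ lie within $\delta$ of $X$, satisfy~\eqref{eq:rect} and include some $p_i$, then $|a-b|<\eta$ or $|a-d|<\eta$.
\end{itemize}
Divide $\R/\Z$ into the arcs $J_i=[i/5,(i+1)/5]$. By (F4) there is a loop $\gamma:\R/\Z\to\C$ such that $\gamma(i/5)=p_i$ and $\gamma(J_i)$ lies within $\delta$ of $X_i$. It need not be simple.

For $x=(x_0,\dots,x_4)\in\Sph^4$ put $t_0=0$ and $t_{k+1}=t_k+x_k^2$. Let $s_x$ be the step function on $\R/\Z$ equal to $\sgn x_k$ on $(t_k,t_{k+1})$; it depends continuously on $x$ in $L^1$. The map
\[
\Phi:\Sph^4\to\R^3,\qquad
\Phi(x)=\sum_{k=0}^4\sgn(x_k)\bigl(F(\gamma(t_{k+1}))-F(\gamma(t_k))\bigr)
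\]
is continuous and odd. Let $Z=\Phi^{-1}(0)$. The number of sign changes of $s_x$ on $\R/\Z$ is even and at most five, so it is $0$, $2$ or $4$. Moreover, $\Phi(x)$ is twice the alternating sum of the values of $F\circ\gamma$ at the sign changes.

Call $J_i$ \emph{free} for $x$ if $s_x$ has no sign change in its interior. At least one of $J_0,\dots,J_4$ is free. Let $f(x)\in\{-1,1\}$ be the sign of $s_x$ on the first free arc. Then $f(-x)=-f(x)$. We claim that $f|_Z$ is continuous. Fix $x\in Z$.

Suppose first that $s_x$ has four sign changes, none at a point $i/5$. For $y$ near $x$, the function $s_y$ changes sign near each of them, and hence nowhere else. So $x$ and $y$ have the same free arcs, with the same signs, and $f(y)=f(x)$.

In all other cases the sign changes of $s_x$ can be matched in pairs whose images under $\gamma$ are less than $\eta$ apart. For two sign changes this follows from $\Phi(x)=0$, and for four it follows from $(*)$. We show that $s_x$ then has the same sign on all free arcs. Otherwise there are free arcs $J_j$ and $J_k$ of opposite signs, with $k=j+1$ or $k=j+2$. Removing their interiors from $\R/\Z$ leaves two components:
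\begin{align*}
&J_j\cap J_{j+1}\quad\text{and}\quad J_{j+2}\cup J_{j+3}\cup J_{j+4}&&\text{if }k=j+1,\\
&J_{j+1}\quad\text{and}\quad J_{j+3}\cup J_{j+4}&&\text{if }k=j+2.
\end{align*}
Each contains an odd number of sign changes, so some matched pair has one member in each. In both cases these two members lie in non-consecutive arcs $J_i$. Their images are then at least $3\eta-2\delta>\eta$ apart, a contradiction. Now for each $i$, the set of $y$ such that $s_y=-f(x)$ almost everywhere on $J_i$ is closed, and it does not contain $x$. Hence $f(y)=f(x)$ for all $y$ near $x$, and the claim is proved.

Extend $f|_Z$ to a continuous function $\Sph^4\to\R$ and let $\bar f$ be the odd part of the extension. Then $\bar f=f$ on $Z$, so $(\Phi,\bar f):\Sph^4\to\R^4$ is a continuous odd map without zeros. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{corollary}
If there is a continuous surjection $X\to\Sph^1$ with connected fibers, then at most four fibers contain a point that is not a vertex of a rectangle inscribed in $X$.
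\end{corollary}

\begin{proof}
Five points in different fibers determine five consecutive closed arcs of $\Sph^1$. Their preimages are continua, and Theorem~II applies.
\end{proof}

For example, in every embedding of the Warsaw circle, at most four points outside the limit segment fail to be vertices.

\subsection{From side functions to circular chains}

The first step of the next proof adapts Michael's argument that a continuous selection from the pairs of a connected space defines a linear order~\cite{Michael}.

\begin{proposition}\label{prop:five}
Let $Y$ be a closed subset of $X$ and let $\partial Y$ be its boundary relative to $X$. Let $p_0,\dots,p_4\in Y\setminus\partial Y$ be distinct non-cut points of $X$. Suppose that there are locally constant functions $\sigma_i:Y\setminus\{p_i\}\to\{-1,1\}$ that all agree on $\partial Y$ and satisfy $\sigma_i(p_j)=-\sigma_j(p_i)$ for $i\ne j$. Then some $p_i$ is a vertex of a rectangle inscribed in $X$.
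\end{proposition}

\begin{proof}
For $x\in Y$ write $x>p_i$ if $\sigma_i(x)=1$ and $x<p_i$ if $\sigma_i(x)=-1$. By antisymmetry, $p_j>p_i$ is equivalent to $p_i<p_j$. The sets $\{x>p_i\}$ and $\{x<p_i\}$ are open in $Y$, so $\{x\le p_i\}$ and $\{x\ge p_i\}$ are closed.

Suppose $p_i<p_j$. The closed set $\{x\le p_i\}\cap\{x\ge p_j\}$ contains neither $p_i$ nor $p_j$, so it is also open in $Y$. It misses $\partial Y$, where $\sigma_i=\sigma_j$. It is therefore a proper clopen subset of $X$, hence empty. In other words,
\begin{equation}\label{eq:trans}
p_i<p_j\ \text{ and }\ x\ge p_j\quad\Longrightarrow\quad x>p_i.
\end{equation}
In particular the five points are linearly ordered. Relabel them so that $p_0<\dots<p_4$.

The set $W=\{x\in Y:p_0<x<p_4\}$ is open in $Y$ and misses $\partial Y$, so it is open in $X$. Put
\[
Y_i=\{x\in Y:p_i\le x\le p_{i+1}\}\quad(0\le i\le3),\qquad Y_4=X\setminus W.
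\]
These five closed sets cover $X$. With indices in $\Z/5$, \eqref{eq:trans} gives $Y_{i-1}\cap Y_i=\{p_i\}$ and $Y_i\cap Y_{i+2}=\emptyset$.

The points $p_i$ and $p_{i+1}$ lie in the same component $X_i$ of $Y_i$. Otherwise (F1) splits $Y_i$ into disjoint closed sets $Y'\ni p_i$ and $Y''\ni p_{i+1}$. Then $X$ is the union of the closed sets
\[
Y''\cup Y_{i+1}\cup Y_{i+2}\quad\text{and}\quad Y_{i+3}\cup Y_{i+4}\cup Y',
\]
which meet only in $p_{i+3}$, and $p_{i+3}$ is a cut point. Theorem~II, applied to the continua $X_i$, finishes the proof.
\end{proof}

\subsection{Arbitrary plane continua}

\begin{theorem}\label{thm:countable}
The set $E(X)$ is countable.
\end{theorem}

\begin{proof}
Let $o\in X$ be a point from which a fold is seen. Let $\sigma$ be a side function on a disc $B$ about $o$, and put $Y=X\cap B$, so that $\partial Y\subset\partial B$. By~\eqref{eq:side}, each exceptional point $p$ in the interior of $B$ defines a locally constant function $\sigma(p,\cdot):\partial Y\to\{-1,1\}$. By (F3) there are only countably many such functions. By Proposition~\ref{prop:five}, each comes from at most four points $p$. So $o$ has a neighborhood containing only countably many exceptional points.

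By Lemma~\ref{lem:exist}, these neighborhoods cover all but at most three points of $E(X)$. Countably many of them have the same union, and the theorem follows.
\end{proof}

\subsection{Continua with finitely many exceptional points}

\begin{proposition}\label{prop:two}
Let $K$ and $K'$ be traces of folds seen from $o\in X$, and suppose that no line through $o$ meets both. Then some neighborhood of $o$ contains only finitely many exceptional points.
\end{proposition}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the corresponding side functions, on a common disc $B$ about $o$. For $x\in\partial B$, the line through $o$ perpendicular to $x-o$ misses $K$ or $K'$, so $(o,x)$ is in the domain of $\sigma$ or of $\sigma'$. By compactness of $\partial B$, there is a neighborhood $U$ of $o$ in the interior of $B$ such that, for every $x\in\partial B$, one of $\sigma(\cdot,x)$ and $\sigma'(\cdot,x)$ is defined and constant on $U$.

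Suppose that $E(X)\cap U$ is infinite. By Ramsey's theorem it contains distinct points $q_0,\dots,q_6$ such that the pair $(\sigma(q_i,q_j),\sigma'(q_i,q_j))$ is the same for all $i<j$. Changing the signs of $\sigma$ and $\sigma'$ if necessary, we may assume that this pair is $(1,1)$. Let $W$ be the set of $x\in(X\cap B)\setminus\{q_0,q_6\}$ such that
\[
\sigma(q_0,x)=\sigma'(q_0,x)=1\quad\text{and}\quad\sigma(q_6,x)=\sigma'(q_6,x)=-1.
\]
By~\eqref{eq:side}, $W$ is clopen in $(X\cap B)\setminus\{q_0,q_6\}$. By the choice of $U$ it misses $\partial B$. Hence $W$ is open in $X$, and $Y=W\cup\{q_0,q_6\}$ is closed with $\partial Y\subset\{q_0,q_6\}$. The points $q_1,\dots,q_5$ lie in $W$, and their functions $\sigma(q_i,\cdot)$ all take the value $-1$ at $q_0$ and $1$ at $q_6$. This contradicts Proposition~\ref{prop:five}.
\end{proof}

\begin{theorem}\label{thm:noarc}
If $X$ contains no arc, then $E(X)$ is finite.
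\end{theorem}

\begin{proof}
Let $o\in X$. Since $X$ is not contained in a line, there are $a,a'\in X$ such that $o,a,a'$ are not collinear. By (F2) there are nondegenerate subcontinua $K\ni a$ and $K'\ni a'$, contained in two discs so small that no line through $o$ meets both discs.

A branch of $\log(z-o)$ maps $K$ homeomorphically onto a continuum $L$, which contains no arc. If every vertical line met $L$ in a connected set, it would meet $L$ in at most one point. The real part would then map $L$ homeomorphically onto an interval, which is impossible. So $K$ is the trace of a fold seen from $o$, and so is $K'$. Thus Proposition~\ref{prop:two} applies at every point of the compact set $X$.
\end{proof}

\begin{theorem}\label{thm:lc}
If $X$ is locally connected and has no cut points, then $E(X)$ is finite.
\end{theorem}

\begin{proof}
The cyclic connectivity theorem~\cite{Whyburn} states that any two points of such a continuum lie on a Jordan curve contained in it. So a given $o\in X$ lies on a Jordan curve $C\subset X$. For small $r>0$, the closure of a component of $\{z\in C:|z-o|>r\}$ is an arc that meets the circle $|z-o|=r$ exactly in its two endpoints. It is the trace of a fold seen from $o$.

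Let $\sigma$ be a side function on a disc $B$ about $o$. Let $B'$ and $U$ be the concentric closed discs with one half and one quarter of its radius. By local connectedness and compactness, $X\cap\partial B'$ is covered by finitely many connected subsets of $(X\cap B)\setminus U$, say $n$. For $p\in E(X)\cap U$, the function $\sigma(p,\cdot)$ is constant on each of them. Proposition~\ref{prop:five} with $Y=X\cap B'$ shows that $U$ contains at most $4\cdot2^n$ exceptional points. The theorem follows by compactness of $X$.
\end{proof}

\section{Conclusions and further questions}\label{sec:concl}

Theorems~\ref{thm:countable}, \ref{thm:noarc} and~\ref{thm:lc} together prove Theorem~I. For the continua studied in~\cite{MV26} we obtain the following.

\begin{corollary}\label{cor:sep}
Let $U$ and $V$ be distinct components of $\C\setminus X$. Then $X$ has a subcontinuum $Y$ that separates $U$ from $V$, and all but countably many of whose points are vertices of rectangles inscribed in $Y$. If $X=\partial U=\partial V$, then $Y=X$. In particular, every plane separating continuum has $2^{\aleph_0}$ inscribed rectangles.
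\end{corollary}

\begin{proof}
Fix $u\in U$ and $v\in V$. By compactness of paths and Zorn's lemma, there is a minimal compact set $Y\subset X$ that separates $u$ from $v$. It has more than one point. Janiszewski's theorem~\cite[\S61]{Kuratowski} states that if neither of two compact plane sets separates $u$ from $v$, and their intersection is connected, then their union does not separate $u$ from $v$. So $Y$ is not the union of two proper closed subsets with at most one common point. Hence $Y$ is a continuum without cut points, and Theorem~I applies to it.

If $X=\partial U=\partial V$ and $x\in X\setminus Y$, then $U\cup\{x\}\cup V$ is connected and misses $Y$, which is impossible. The last assertion holds because $Y$ has $2^{\aleph_0}$ points.
\end{proof}

Thus all but countably many points of a Wada continuum are vertices, and Question~(5) of~\cite{MV26} has a negative answer. Indecomposable continua have no cut points, so Theorem~I also answers Questions~(3) and~(4) of that paper, which ask whether the pseudo-arc and the other non-separating indecomposable continua always have an inscribed rectangle. In each of them all but countably many points are vertices. For the pseudo-arc, the pseudo-circle and the circle of pseudo-arcs, which contain no arcs, the exceptions are finite in number.

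Our proofs give no control on the proportions of the rectangles. They also leave open the exact size of $E(X)$, which has four points when $X$ is a non-circular ellipse.

\begin{enumerate}
\item Is $E(X)$ finite for every plane continuum? By Proposition~\ref{prop:two}, it can accumulate only at a point $o$ such that the traces of any two folds seen from $o$ meet a common line through $o$.
\item If $X$ has no cut points, does $E(X)$ have at most four points? We do not know this even for the pseudo-circle.
\end{enumerate}

\end{document}
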